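# A short proof of the Elder–Keating theorem on Galois scaffolds for cyclic $p^n$-extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elder and Keating gave conditions on a Witt vector under which the corresponding cyclic extension of local fields of characteristic $p$ has a Galois scaffold of an explicit precision. We give a short direct proof, with the same hypotheses and the same precision. The scaffold consists of the powers of one element, together with operators obtained by inverting a Vandermonde matrix. No earlier existence theorem for scaffolds is used.

## 1. Introduction

### 1.1. The theorem

Let $K$ be a complete discretely valued field of characteristic $p$, with perfect residue field and uniformizer $\pi$. Let $L/K$ be a totally ramified Galois extension of degree $q=p^n$ with group $G$. Let $v$ be the valuation on $L$ with $v(\pi)=1$, and put $v_L=qv$. Write $\mathcal O$ for the valuation ring of $L$ and $\mathfrak m$ for its maximal ideal, with the convention $\mathfrak m^\infty=0$.

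The lower ramification breaks $b_1\le\dots\le b_n$ and the upper breaks $u_1\le\dots\le u_n$ are positive and satisfy [Se, Ch. IV]
$$b_1=u_1,\qquad b_{i+1}-b_i=p^i(u_{i+1}-u_i).\tag{1}$$

For $0\le a<q$, let $a_{(j)}$ be the coefficient of $p^j$ in the base-$p$ expansion of $a$. Suppose that the $b_i$ are prime to $p$. For $t\in\mathbb Z$, let $\mathfrak a(t)$ be the unique integer $a$ with $0\le a<q$ and
$$\sum_{i=1}^n a_{(n-i)}p^{n-i}b_i\equiv -t\pmod q.$$

**Definition** [BCE, Definitions 2.3 and 2.6]. A *Galois scaffold of precision* $c\ge1$ consists of elements $\lambda_t\in L$ for $t\in\mathbb Z$ and $\Psi_1,\dots,\Psi_n\in K[G]$ such that:

- (i) $v_L(\lambda_t)=t$.
- (ii) $\lambda_t/\lambda_{t'}\in K$ whenever $t\equiv t'\pmod q$.
- (iii) $\Psi_i(1)=0$.
- (iv) For all $i$ and $t$ there is a unit $\varepsilon_{i,t}\in\mathcal O_K^\times$ such that, modulo $\lambda_{t+p^{n-i}b_i}\mathfrak m^c$,
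$$\Psi_i(\lambda_t)\equiv\begin{cases}\varepsilon_{i,t}\,\lambda_{t+p^{n-i}b_i}&\text{if }\mathfrak a(t)_{(n-i)}\ge1,\\ 0&\text{if }\mathfrak a(t)_{(n-i)}=0.\end{cases}$$

We number the coordinates of Witt vectors from $1$ to $n$, whereas [EK1] starts at $0$. A vector $\boldsymbol\beta\in W_n(K)$ is *reduced* if, for each $i$, either $v(\beta_i)\ge0$ or $p\nmid v(\beta_i)$.

**Theorem** (Elder–Keating [EK1, Theorem 5.1]). *Let $L/K$ be totally ramified and cyclic of degree $p^n$, corresponding to a reduced Witt vector $\boldsymbol\beta=(\beta_1,\dots,\beta_n)$. Suppose that for $2\le i\le n$ there are $\omega_i,\delta_i\in K$ such that*
$$\beta_i=\beta_1\omega_i^{p^{n-1}}+\delta_i,\qquad v(\delta_i)>v(\beta_i),\tag{H1}$$
$$b_i>p^nu_{i-1},\tag{H2}$$
$$b_i>-p^{n-1}v(\delta_i).\tag{H3}$$
*Then $L/K$ has a Galois scaffold of precision*
$$c=\min_{2\le i\le n}\,(b_i-p^nu_{i-1})\ge1.$$

For $n=1$ we read $c=\infty$. The proof below includes this case.

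### 1.2. Previous work

The case $n=2$ is due to Byott and Elder [BE1]. The proof for general $n$ in [EK1] has three parts.

1. For each of the $n$ nontrivial subextensions, it defines a generator by a determinant and computes its valuation.
2. For a generator $\sigma$ of $G$, it estimates the action of each $\sigma^{p^i}-1$ on these elements, by finding dominant monomials of the Witt addition polynomials and their coefficients.
3. It applies the Byott–Elder criterion [BE2, Theorem 2.10]. That criterion builds the $\Psi_i$ recursively by truncated exponentiation, and its proof is a separate induction controlling the accumulated errors.

The later construction for general $p$-groups [EK2, Theorem 5.1] also uses determinants and the Byott–Elder criterion. I know of no earlier proof of the theorem by another route.

In a different direction, Bondarko [Bo1, Bo2] studied Galois modules through the ring $L\otimes_KL$ and introduced semistable extensions. Using Bondarko's theory, powers of one element of that ring, and Lucas's theorem, Keating showed that semistable extensions have scaffolds of precision $1$ [Ke, Theorem 4.1]. He remarked that higher precision would need a refinement or a new approach.

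### 1.3. What is new

The theorem is Elder and Keating's. The contribution here is the proof, whose main new ingredient is the Proposition in §2. It says that if $G$ moves a *single* suitable element $X$ approximately by translations from $K$, then there is a scaffold whose precision is that of the approximation. Its proof is the binomial theorem and Nakayama's lemma.

The hypothesis of the Proposition is a quantitative variant of semistability. For Witt vectors it follows from weighted homogeneity of the subtraction polynomials. Parts 2 and 3 above, and the generators of the intermediate fields, are therefore not needed.

Our $X$ is a scalar multiple of the determinant in [EK1, §3]. The estimates in Step 1 of §3 and the idea of computing $X^q$ also come from that paper. We prove these statements in full, replacing the determinant calculations by a Newton polygon argument and a telescoping sum. The view of scaffolds as approximate differential operators comes from [BCE].

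## 2. A scaffold from one approximate translation

In this section $G$ need not be cyclic. Let $R$ be the $L$-algebra of all functions $G\to L$, with pointwise operations. It has dimension $q$ and is a concrete form of Bondarko's ring $L\otimes_KL$. We regard elements of $L$ as constant functions.

For $y\in L$, define $\hat y\in R$ by $\hat y(g)=g(y)$. The map $y\mapsto\hat y$ is a homomorphism of $K$-algebras. Put
$$A=\text{the $\mathcal O$-span in $R$ of the functions }\hat y/y\quad(y\in L^\times).$$
These functions form a multiplicative group, so $A$ is a ring. Moreover, $A$ spans $R$ over $L$: by Dedekind's independence of automorphisms, no nonzero linear form $h\mapsto\sum_g z_gh(g)$ vanishes on every $\hat y$.

**Proposition.** *Suppose that $b_i\equiv b\pmod q$ for all $i$, where $p\nmid b$. Let $1\le c\le\infty$. Suppose there are $X\in L$ with $v_L(X)=-b$ and a function $f:G\to K$ such that*
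$$\hat X-X-f\in X\mathfrak m^cA.\tag{2}$$
*Then $L/K$ has a Galois scaffold of precision $c$.*

**Proof.** The indices $a$ and $k$ range over $0,\dots,q-1$. Put $T=\hat X/X$ and $F=f/X$. By (2), $F\in A$ and $T\equiv1+F\pmod{\mathfrak m^cA}$. Hence
$$T^a\equiv\sum_k\binom ak F^k\pmod{\mathfrak m^cA}.\tag{3}$$

*A basis of $A$.* The numbers $v_L(X^a)$ are distinct modulo $q$. So each $y\in L^\times$ can be written $y=\sum_a r_aX^a$, with $r_a\in K$ and $v_L(r_aX^a)\ge v_L(y)$. Then
$$\hat y/y=\sum_a(r_aX^a/y)\,T^a,$$
so the $T^a$ generate $A$ as an $\mathcal O$-module. By (3) and Nakayama's lemma, the $F^k$ also generate $A$. These $q$ functions therefore span $R$ over $L$. Thus they form an $L$-basis of $R$ and an $\mathcal O$-basis of $A$.

*The operators.* It follows that the Vandermonde matrix $(f(g)^k)_{g,k}$ is invertible. Its entries lie in $K$, so there are unique $D_k\in K[G]$ with
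$$g=\sum_k f(g)^kD_k\qquad\text{for all }g\in G.$$
Applying this identity to $y\in L$ gives $\hat y=\sum_kD_k(y)f^k$. For $y=1$ we get $D_k(1)=0$ for $k\ge1$. For $y=X^a$ we get
$$T^a=\sum_kX^{k-a}D_k(X^a)\,F^k.$$
Comparing with (3) in the basis $(F^k)$ of $A$, we find
$$D_k(X^a)\equiv\binom akX^{a-k}\pmod{X^{a-k}\mathfrak m^c}.\tag{4}$$
So $D_k$ acts approximately as the $k$th Hasse derivative with respect to $X$.

*Normalization.* Since all $b_i\equiv b\pmod q$, the integer $a=\mathfrak a(t)$ is determined by $ab\equiv-t\pmod q$. With this $a$, and with $k=p^{n-i}$, define
$$\lambda_t=\pi^{(t+ab)/q}X^a,\qquad \Psi_i=\pi^{k(b_i-b)/q}D_k.$$
Conditions (i)–(iii) are immediate. Lucas's theorem gives $\binom ak=a_{(n-i)}$ in $\mathbb F_p$, so (4) becomes
$$\Psi_i(\lambda_t)\equiv a_{(n-i)}\,\rho\pmod{\rho\,\mathfrak m^c},\qquad\text{where }\rho=\pi^{(t+kb_i+(a-k)b)/q}X^{a-k}.$$
Since $v_L(\rho)=t+kb_i$, this is (iv) when $a_{(n-i)}=0$. When $a_{(n-i)}\ge1$ we have $a\ge k$, so $\mathfrak a(t+kb_i)=a-k$ and $\rho=\lambda_{t+kb_i}$. Then (iv) holds with $\varepsilon_{i,t}=a_{(n-i)}\in\mathbb F_p^\times$. ∎

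## 3. Proof of the theorem

We use three standard facts, which also underlie [EK1]. Write $\ominus$ for subtraction of Witt vectors and $\phi$ for the coordinatewise $p$th power map.

**(A) Artin–Schreier–Witt theory** [W]. We have $L=K(x_1,\dots,x_n)$, where $\phi\mathbf x\ominus\mathbf x=\boldsymbol\beta$. For every $g\in G$, the vector $g\mathbf x\ominus\mathbf x$ lies in $W_n(\mathbb F_p)$.

**(B) Homogeneity.** The $i$th coordinate of $\mathbf s=\mathbf y\ominus\mathbf z$ is
$$s_i=y_i-z_i+C_i(\mathbf y,\mathbf z).$$
Here $C_1=0$, and $C_i$ is an integer polynomial in the $y_j,z_j$ with $j<i$. It is homogeneous of weight $p^i$ when $y_j$ and $z_j$ have weight $p^j$. Integrality is Witt's theorem [W], and the rest follows by induction from the defining identities
$$\sum_{j\le i}p^{j-1}s_j^{p^{i-j}}=\sum_{j\le i}p^{j-1}\bigl(y_j^{p^{i-j}}-z_j^{p^{i-j}}\bigr).$$

**(C) The break formula.** If $\boldsymbol\beta$ is reduced and $L/K$ is totally ramified of degree $p^n$, then $u_1=-v(\beta_1)$ is prime to $p$, and
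$$u_i=\max\{pu_{i-1},\,-v(\beta_i)\}\qquad(2\le i\le n).$$
See [Th, Corollary 5.1] for finite residue fields and [EK3, Theorem 2.3] for perfect residue fields.

### Step 1. Valuations of the Witt coordinates

Put $\omega_1=1$ and $\delta_1=0$. By (1) we have $b_i\le p^{n-1}u_i$, so (H2) gives $u_i>pu_{i-1}$ for $i\ge2$. Now (C) and (H1) give
$$v(\beta_i)=-u_i,\qquad v(\omega_i)=-p^{1-n}(u_i-u_1)\qquad(1\le i\le n).\tag{5}$$

For $j<i$ we have $u_j/p^j\le u_{i-1}/p^{i-1}$. Homogeneity therefore gives the following bound, for $i\ge2$ and $\theta>0$.

> $(*)$ If $v(y_j),v(z_j)\ge-\theta u_j$ for all $j<i$, then every monomial of $C_i(\mathbf y,\mathbf z)$ has valuation $v\ge-\theta pu_{i-1}$.

By (A) and (B),
$$x_i^p-x_i=\beta_i-C_i(\phi\mathbf x,\mathbf x).$$
We claim that
$$v(x_i)=-u_i/p\quad(i\ge1),\qquad v\bigl(C_i(\phi\mathbf x,\mathbf x)\bigr)\ge-pu_{i-1}\quad(i\ge2).\tag{6}$$
The case $i=1$ is clear. If the first assertion holds for all $j<i$, then $(*)$ with $\theta=1$ gives the second for $i$. Since $pu_{i-1}<u_i$, it follows that $v(x_i^p-x_i)=-u_i$, and so $v(x_i)=-u_i/p$. This proves (6).

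Put $e_i=\delta_i-C_i(\phi\mathbf x,\mathbf x)$, so that $e_1=0$. By (6) and (H1)–(H3),
$$x_i^p-x_i=\beta_1\omega_i^{p^{n-1}}+e_i,\qquad p^{n-1}v(e_i)>-b_i.\tag{7}$$

### Step 2. An element of valuation $-b_1$

Choose a nonzero solution $(\mu_1,\dots,\mu_n)\in K^n$ of the $n-1$ linear equations
$$\sum_{i=1}^n\mu_i\,\omega_i^{p^{k-1}}=0\qquad(1\le k\le n-1).\tag{8}$$

To find the valuations of the $\mu_i$, consider the concave piecewise linear function
$$N(s)=\min_{i:\ \mu_i\ne0}\bigl(v(\mu_i)+s\,v(\omega_i)\bigr)\qquad(s\in\mathbb R).$$
Its slopes are among the $n$ numbers $v(\omega_1)>\dots>v(\omega_n)$. In a vanishing sum the least valuation occurs at least twice, so (8) forces a corner of $N$ at each of the $n-1$ points $s=1,p,\dots,p^{n-2}$. Hence all $n$ slopes occur, in decreasing order, and there are no other corners.

Thus every $\mu_i$ is nonzero, and the $i$th and $(i+1)$st lines meet at $s=p^{i-1}$. By (5) and (1),
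$$v(\mu_{i+1})-v(\mu_i)=p^{i-1}\bigl(v(\omega_i)-v(\omega_{i+1})\bigr)=p^{i-n}(u_{i+1}-u_i)=\frac{b_{i+1}-b_i}{q}.$$
Scale the solution so that $\mu_1=1$. Then
$$v_L(\mu_i)=v(\mu_i^q)=b_i-b_1.\tag{9}$$
Since $\mu_i\in K$, this also shows that $b_i\equiv b_1\pmod q$.

Now put
$$X=\sum_{i=1}^n\mu_ix_i.$$
Substituting (7) in the telescoping identity $x_i^q=x_i^p+\sum_{k=1}^{n-1}(x_i^p-x_i)^{p^k}$ gives
$$X^q=\sum_{i}\mu_i^qx_i^p+\sum_{k=1}^{n-1}\beta_1^{p^k}\Bigl(\sum_i\mu_i\omega_i^{p^{k-1}}\Bigr)^{q}+\sum_{k=1}^{n-1}\sum_i\mu_i^qe_i^{p^k}.$$
The middle sum vanishes by (8). Every term of the last sum has $v>-b_1$, by (7) and (9). The $i$th term of the first sum has $v=-b_1+(b_i-u_i)$, by (6) and (9). By (1), the difference $b_i-u_i$ is zero for $i=1$ and positive for $i\ge2$. Therefore
$$v_L(X)=v(X^q)=-b_1.\tag{10}$$

### Step 3. The group moves $X$ approximately by translations

Let $\chi_i(g)\in\mathbb F_p$ be the $i$th coordinate of $g\mathbf x\ominus\mathbf x$, and define
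$$f=\sum_{i=1}^n\mu_i\chi_i:\ G\to K.$$
By (B), the identity $\chi_i=\hat x_i-x_i+C_i(\hat{\mathbf x},\mathbf x)$ holds in $R$. Hence
$$\hat X-X-f=-\sum_{i=2}^n\mu_i\,C_i(\hat{\mathbf x},\mathbf x).\tag{11}$$

Each monomial of $C_i(\hat{\mathbf x},\mathbf x)$ has the form
$$\hat yz=yz\cdot(\hat y/y)\in yzA,$$
where $y$ and $z$ are monomials in the $x_j$, and $yz$ is the corresponding monomial of $C_i(\mathbf x,\mathbf x)$. By (6) and $(*)$ with $\theta=1/p$, we have $v(yz)\ge-u_{i-1}$. Together with (9) and (10), this gives
$$v_L(\mu_i\,yz/X)\ \ge\ (b_i-b_1)-p^nu_{i-1}+b_1\ =\ b_i-p^nu_{i-1}\ \ge\ c.$$
So the right side of (11) lies in $X\mathfrak m^cA$. The Proposition, with $b=b_1$, now gives a Galois scaffold of precision $c$. ∎

**Remark.** The applications in [EK1, Corollaries 5.3 and 5.4], to freeness over the associated order and to Hopf orders, use only the existence and precision of a scaffold. They follow from the one constructed here without change.
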